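\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\X{\mathcal{X}}
\def\PP{\mathbf{P}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\wh{\widehat}
\def\tk{\widetilde{k}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Klein--Gordon systems in 3D: a short proof]{A short proof of global regularity for quasilinear Klein--Gordon systems with different speeds in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Ionescu and Pausader on small solutions of multispeed quasilinear Klein--Gordon systems and of the Euler--Maxwell system for electrons in three dimensions, with the same hypotheses and the same decay rate. We bootstrap the rate at which the profile converges in $L^2$. This lets us freeze the profile at an earlier time, so that resonances have to be analyzed only for free waves.
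\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

This paper concerns small solutions of two quasilinear systems on $\R^3$. The first is the Klein--Gordon system
\begin{equation}\label{KG}
(\partial_t^2-c_\mu^2\Delta+b_\mu^2)u_\mu=F_\mu,\qquad \mu=1,\ldots,d,
\end{equation}
with quadratic nonlinearities. The second is the Euler--Maxwell system for electrons, written near a constant equilibrium in the normalized form
\begin{equation}\label{EM}
\begin{aligned}
&\partial_tn+\dv((1+n)v)=0,\qquad &&\partial_tv+v\cdot\nabla v+T_e\nabla n+E+v\times B=0,\\
&\partial_tB+\curl E=0,\qquad &&\partial_tE-c^2\curl B=(1+n)v,
\end{aligned}
\end{equation}
where $c,T_e>0$. Both systems carry waves of different speeds, and both can have two-dimensional sets of space-time resonances on which the nonlinearity does not vanish. Ionescu and Pausader \cite{IP} proved that small localized data nevertheless produce global solutions with integrable decay. Our purpose is to obtain their two theorems by a much shorter argument.

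\subsection{Statement of the results}

The nonlinearities in \eqref{KG} are
\begin{equation}\label{nonlin}
F_\mu=\sum_{j,k=1}^3\sum_{\nu=1}^dG^{jk}_{\mu\nu}\partial_j\partial_ku_\nu+F^0_\mu,\qquad G^{jk}_{\mu\nu}=G^{jk}_{\nu\mu}=G^{kj}_{\mu\nu}.
\end{equation}
Here each $G^{jk}_{\mu\nu}$ is a linear form and each $F^0_\mu$ is a quadratic form in $(u,\nabla_{x,t}u)$, with real constant coefficients. Throughout the paper
\[
N_0=10^4,\qquad \beta=1/100,\qquad a=1-\beta,
\]
and $Z$ is the space of \cite{IP}, recalled in Definition \ref{spaces}.

\begin{theorem}\label{Main1}
Let $A\geq1$, and let $b_1,\ldots,b_d,c_1,\ldots,c_d\in[1/A,A]$ be such that, for all $\sigma,\mu,\nu\in\{1,\ldots,d\}$,
\begin{equation}\label{bc}
\begin{gathered}
|b_\mu+b_\nu-b_\sigma|\geq 1/A,\qquad |c_\mu-c_\nu|,\ |b_\mu-b_\nu|\in\{0\}\cup[1/A,\infty),\\
(c_\mu-c_\nu)(c_\mu^2b_\nu-c_\nu^2b_\mu)\geq0.
\end{gathered}
\end{equation}
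There is $\overline\eps>0$, depending only on $d$, $A$ and the coefficients in \eqref{nonlin}, with the following property. If $v_0,v_1:\R^3\to\R^d$ and
\[
\eps_0:=\|v_0\|_{H^{N_0+1}}+\|v_1\|_{H^{N_0}}+\|(1-\Delta)^{1/2}v_0\|_Z+\|v_1\|_Z\leq\overline\eps,
\]
then \eqref{KG} has exactly one solution $u\in C([0,\infty):H^{N_0+1})\cap C^1([0,\infty):H^{N_0})$ with $(u,\partial_tu)(0)=(v_0,v_1)$. For all $t\geq0$ it satisfies
\[
\|u(t)\|_{H^{N_0+1}}+\|\partial_tu(t)\|_{H^{N_0}}+(1+t)^{1+\beta}\big[\|u(t)\|_{W^{4,\infty}}+\|\partial_tu(t)\|_{W^{3,\infty}}\big]\lesssim\eps_0.
\]
\end{theorem}

\begin{theorem}\label{Main2}
For any $c,T_e>0$ there is $\overline\eps>0$ with the following property. If the real data $(n_0,v_0,E_0,B_0)$ satisfy $n_0=-\dv E_0$, $B_0=\curl v_0$, and
\[
\eps_0:=\|(n_0,v_0,E_0,B_0)\|_{H^{N_0+1}}+\|(1-\Delta)^{1/2}E_0\|_Z+\|(1-\Delta)^{1/2}v_0\|_Z\leq\overline\eps,
\]
then \eqref{EM} has exactly one solution in $C([0,\infty):H^{N_0+1})$ with these data. For all $t\geq0$ it satisfies $n=-\dv E$, $B=\curl v$, and
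\[
\|(n,v,E,B)(t)\|_{H^{N_0+1}}+(1+t)^{1+\beta}\|(v,E)(t)\|_{W^{4,\infty}}\lesssim\eps_0.
\]
\end{theorem}

\begin{remark}
The space $Z$ is used only for the data and their linear evolution (Lemma \ref{Zdata}). The nonlinear argument works under weaker assumptions, see Corollary \ref{global}, and it also gives scattering in $L^2$ at the rate $t^{-a}$. We do not prove that the $Z$ norm of the profile stays bounded. That is an intermediate result in \cite{IP}, and it is not needed here.
\end{remark}

\subsection{Comments and plan of the proof}

\subsubsection{Previous results.}
For a single Klein--Gordon equation in three dimensions, global existence is due to Klainerman \cite{Kl} and Shatah \cite{Sh}. The method of space-time resonances comes from Germain--Masmoudi--Shatah \cite{GMS} and Gustafson--Nakanishi--Tsai \cite{GNT}. Germain \cite{Ge} and Germain--Masmoudi \cite{GM} applied it to systems with different speeds, under a separation condition on the resonant frequencies; see also \cite{You} for a recent application.

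The closest work is \cite{IP}, where Theorems \ref{Main1} and \ref{Main2} were first proved. That proof propagates the $Z$ norm, which is built from a sum of two spaces at each pair of scales in frequency and position. It requires a long case analysis in seven dyadic parameters, normal forms, and an orthogonality argument. The method was extended to the two-fluid system in \cite{GIP}. Deng \cite{De} removed the conditions \eqref{bc} by adding rotation vector fields to this scheme. His theorem assumes angular regularity of the data and gives the rate $t^{-1}(\log t)^{-20}$, so it does not contain the theorems above.

\subsubsection{General strategy.}
Let $U$ be the solution, written as a first order system, and let $f$ be its profile. Besides the usual energy bounds, we make one bootstrap assumption:
\begin{equation}\label{rate}
\|f(t)-f(s)\|_{L^2}\leq\eps\langle s\rangle^{-a},\qquad 0\leq s\leq t.
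\end{equation}
By finite speed of propagation, \eqref{rate} implies that $f(t)$ has $L^2$ norm $O(\eps X^{-a})$ in $\{|x|\geq X\}$. So no weighted norm has to be propagated. The $L^2_tL^\infty_x$ Strichartz estimate then shows that the integral of $\|U\|_{W^{1,\infty}}$ over $[T,2T]$ is $O(\eps T^{-0.159})$. This already closes the energy estimate.

The same gain allows us to replace $U$ in the nonlinearity, on $[T,2T]$, by the free wave whose profile is frozen at the earlier time $T^{14/15}$. The error is $O(\eps^2T^{-1.08})$ by H\"older's inequality. What remains is an interaction of two free waves that start well inside the light cone.

\subsubsection{Space-time resonant sets.}
For free waves the time integral can be computed, so no normal form is needed. After localizing near the resonant set we take absolute values and apply Schur's test (Lemma \ref{resonant}). This uses a pointwise bound on the Fourier transform of one frozen profile, which follows from one integration by parts and Hardy's inequality (Lemma \ref{pointwise}). The geometry of the resonant set becomes elementary when waves are parametrized by their group velocity (subsection \ref{phase}). The same Schur test bounds $\wh f(t)-\wh f(s)$ in $L^1$, and pointwise decay follows from this after the bootstrap has been closed.

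\subsubsection{Borrowed ideas.}
Combining energy estimates with integrable decay, and discarding frequencies above a small power of time, are standard. The observation that \eqref{bc} makes the resonances non-degenerate is from \cite{IP}, and Lemma \ref{geometry} is a variant of the phase analysis there. Schur's test near resonant sets is used in \cite{De}. Resonant interactions of free waves were studied by Bernicot--Germain \cite{BG}. Strichartz estimates were combined with weak weights for scalar quasilinear Klein--Gordon equations by Hou--Yin \cite{HY}, and applying such estimates on short time intervals goes back at least to Bahouri--Chemin \cite{BC}. The trace bound in Lemma \ref{Xlemma} is of Agmon--H\"ormander type \cite{AH}.

\medskip

Section \ref{reductions} reduces both theorems to two propositions, which are proved in sections \ref{bootproof} and \ref{decayproof}. Section \ref{technical} contains the estimates for free waves and for the phase, and is independent of the nonlinear argument. Apart from textbook inequalities, we quote only local well-posedness for symmetric hyperbolic systems and the linear dispersive estimate \eqref{disp}.

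\section{Reductions and proofs of the main theorems}\label{reductions}

\subsection{Local existence results}

We treat \eqref{KG} and \eqref{EM} as instances of a system
\begin{equation}\label{system}
\partial_tU+LU=Q(U,U),\qquad U(0)=U_0:\R^3\to\R^{d'},
\end{equation}
where
\[
L=L_0+\sum_{j=1}^3L_j\partial_j,\qquad Q(U,V)=Q_0(U)V+\sum_{j=1}^3Q_j(U)\partial_jV.
\]

\begin{itemize}
\item[(H1)] The matrices $L_j$ are real and constant, $L_0$ is antisymmetric, and $L_1,L_2,L_3$ are symmetric. The matrices $Q_j(U)$ are linear in $U$. There is a symmetric matrix $M(U)$, affine in $U$ with $M(0)=I$, such that $M(U)(L_j-Q_j(U))$ is symmetric for $j=1,2,3$.
\end{itemize}

\begin{proposition}\label{local}
Assume (H1) and let $N\geq4$ be an integer. There are $\delta_0,t_0>0$ such that all data with $\|U_0\|_{H^N}\leq\delta_0$ generate a unique solution in $C([0,t_0]:H^N)$. On any interval $[0,T_\ast]$ on which $\|U\|_{H^N}\leq\delta_0$,
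\begin{equation}\label{energy}
\|U(t)\|_{H^N}\leq C\|U_0\|_{H^N}\exp\Big(C\int_0^t\|U(s)\|_{W^{1,\infty}}\,ds\Big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{local}]
Multiplication by $M(U)$ makes the system symmetric hyperbolic for small $U$, so existence and uniqueness are given by Kato's theorem \cite{Ka}. For \eqref{energy}, differentiate in time the energy
\[
\sum_{|\gamma|\leq N}\int M(U)\partial^\gamma U\cdot\partial^\gamma U\,dx\approx\|U\|_{H^N}^2.
\]
The quadratic terms cancel since $L$ is skew-adjoint. In the other terms, those with $N+1$ derivatives on one factor are integrated by parts, using the symmetry in (H1). By the Moser product and commutator estimates and the bound $|\partial_tU|\lesssim|U|+|\nabla U|$, the result is $O(\|U\|_{W^{1,\infty}}\|U\|_{H^N}^2)$. Gronwall's inequality concludes the proof.
\end{proof}

The group $S(t)=e^{-tL}$ is a unitary Fourier multiplier. The linear energy identity outside a cone gives a constant $c_\ast\geq1$ such that
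\begin{equation}\label{speed}
\|S(t)g\|_{L^2(|x|\geq X+c_\ast|t|)}\leq\|g\|_{L^2(|x|\geq X)},\qquad X\geq0,\ t\in\R.
\end{equation}

\subsection{Definitions, function spaces, and the main propositions}\label{defs}

Let $\chi:\R^3\to[0,1]$ be smooth and radial, with $\chi=1$ for $|x|\leq5/4$ and $\chi=0$ for $|x|\geq8/5$. Put $\varphi_k(x)=\chi(x/2^k)-\chi(x/2^{k-1})$ and $P_k=\varphi_k(D)$. Write $\tk=\min(k,0)$ and $k_+=\max(k,0)$. For $j\geq-\tk$, let $\varphi^{(k)}_j=\varphi_j$ if $j>-\tk$, and $\varphi_j^{(k)}=\chi(\cdot/2^j)$ if $j=-\tk$.

\begin{definition}\label{spaces}
Our working norm is
\[
\|g\|_\X=\sup_{X\geq0}\langle X\rangle^a\|g\|_{L^2(|x|\geq X)}.
\]
The norm of \cite{IP} is $\|z\|_Z=\sup_{k\in\mathbb{Z},\,j\geq-\tk}\|\varphi_j^{(k)}P_kz\|_{B^1_{k,j}+B^2_{k,j}}$, where $w_k=2^{\beta k/2}+2^{10k}$ and
\begin{align*}
w_k^{-1}\|g\|_{B^1_{k,j}}&=2^{(1+\beta)j}\|g\|_{L^2}+2^{(1/2-\beta)\tk}\|\wh g\|_{L^\infty},\\
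w_k^{-1}\|h\|_{B^2_{k,j}}&=2^{-2\beta\tk}2^{(1-\beta)j}\|h\|_{L^2}+2^{(1/2-\beta)\tk}\|\wh h\|_{L^\infty}\\
&\quad+2^{(7/8-\beta)\tk+2k_++11j/8}\sup_{R\in[2^{-j},2^k],\,\xi_0\in\R^3}R^{-2}\|\wh h\|_{L^1(B(\xi_0,R))}.
\end{align*}
\end{definition}

A \emph{symbol} is a scalar or matrix function $q$ on $\R^3\setminus\{0\}$ with $|\partial^\gamma q(\xi)|\lesssim_\gamma|\xi|^{-|\gamma|}$. We use the same letter for a function of $\xi$ and its Fourier multiplier. From now on, indices $\sigma,\mu,\nu$ range over $\{\pm1,\ldots,\pm d\}$ unless stated otherwise, and
\[
b_{-\mu}=b_\mu,\qquad c_{-\mu}=c_\mu,\qquad\La_\mu(\xi)=\sgn(\mu)(b_\mu^2+c_\mu^2|\xi|^2)^{1/2}.
\]
Let $\wh L(\xi)=L_0+i\sum_j\xi_jL_j$. Our second assumption is the following.

\begin{itemize}
\item[(H2)] The numbers $b_\mu,c_\mu\in[1/A,A]$ satisfy \eqref{bc}, and there are symbols $\Pi_\mu$ with $\Pi_\mu\wh L=\wh L\Pi_\mu=i\La_\mu\Pi_\mu$.
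\end{itemize}

We call a solution \emph{admissible} if $U=\sum_\mu\Pi_\mu U$ at all times. Its profile $f(t)=S(-t)U(t)$ and the components $f_\mu=\Pi_\mu f$ then satisfy
\begin{equation}\label{profile}
f=\sum_\mu f_\mu,\qquad U=\sum_\mu e^{-it\La_\mu}f_\mu,\qquad\partial_tf_\sigma=\Pi_\sigma e^{it\La_\sigma}Q(U,U).
\end{equation}
Implicit constants may depend on $A$, $d$ and the bounds in (H1) and (H2).

\begin{proposition}\label{boot}
Assume (H1) and (H2). Let $U\in C([0,T_\ast]:H^{N_0})$ be an admissible solution and let $0<\eps\leq1$. Suppose that
\begin{equation}\label{data}
\|U_0\|_\X+\|\min(1,|\xi|)\wh{U_0}\|_{L^{200}}\leq\eps
\end{equation}
and, for $0\leq s\leq t\leq T_\ast$,
\begin{equation}\label{hyp}
\|U(t)\|_{H^{N_0}}\leq\eps,\qquad\int_0^{T_\ast}\|U\|_{W^{1,\infty}}\,dt\leq1,\qquad\|f(t)-f(s)\|_{L^2}\leq\eps\langle s\rangle^{-a}.
\end{equation}
Then, for $0\leq s\leq t\leq T_\ast$,
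\begin{gather}
\int_0^{T_\ast}\|U\|_{W^{1,\infty}}\,dt\lesssim\eps,\qquad\|f(t)-f(s)\|_{L^2}\lesssim\eps^2\langle s\rangle^{-a},\label{improved}\\
\|\wh f(t)-\wh f(s)\|_{L^1}\lesssim\eps\langle s\rangle^{-16/15}.\label{wiener}
\end{gather}
\end{proposition}

\begin{proposition}\label{decay}
Under the same assumptions,
\[
\|U(t)-S(t)U_0\|_{W^{4,\infty}}\lesssim\eps\langle t\rangle^{-1-\beta},\qquad t\in[0,T_\ast].
\]
\end{proposition}

\begin{corollary}\label{global}
Assume (H1) and (H2), and let $N\in\{N_0,N_0+1\}$. Suppose that
\[
\eps_1:=\|U_0\|_{H^N}+\|U_0\|_\X+\|\min(1,|\xi|)\wh{U_0}\|_{L^{200}}
\]
is sufficiently small, and that the solution is admissible as long as it exists. Then it is global, and
\[
\|U(t)\|_{H^N}+\langle t\rangle^{1+\beta}\|U(t)-S(t)U_0\|_{W^{4,\infty}}\lesssim\eps_1,\qquad t\geq0.
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{global}]
We may assume $\eps_1>0$. Put $\eps=K\eps_1$ with $K$ large. The bounds \eqref{hyp}, with $N$ in place of $N_0$, hold for small $T_\ast$, and the best constants in them are continuous in $T_\ast$. If $K$ is large and then $\eps_1$ is small, \eqref{energy} and \eqref{improved} improve all three bounds by a factor of $2$. By Proposition \ref{local} the solution is global and satisfies \eqref{hyp} for every $T_\ast$. Now apply Proposition \ref{decay}.
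\end{proof}

To verify (H2) in both applications, suppose we have the following:
\begin{itemize}
\item a subspace $\mathcal{C}(\xi)\subseteq\mathbb{C}^{d'}$ that contains the range of $\wh L(\xi)$;
\item symbols $H_1,\ldots,H_d$ with sum $I$ that commute with $\wh L$ and satisfy $\wh L^2H_\sigma=-\La_\sigma^2H_\sigma$ on $\mathcal{C}(\xi)$.
\end{itemize}
Set
\begin{equation}\label{proj}
K_\mu=\wh L/(i\La_\mu),\qquad\Pi_\mu=\tfrac12(K_\mu^2+K_\mu)H_{|\mu|}.
\end{equation}
Then $K_\mu^3H_{|\mu|}=K_\mu H_{|\mu|}$, which gives the identities in (H2). Moreover $\sum_\mu\Pi_\mu=I$ on $\mathcal{C}(\xi)$. Hence a solution is admissible if $\wh U(\xi,t)\in\mathcal{C}(\xi)$.

\subsection{Proof of Theorem \ref{Main1}}

For $\mu=1,\ldots,d$ let
\[
(U^0_\mu,U^j_\mu,U^4_\mu)=(\partial_tu_\mu,\,c_\mu\partial_ju_\mu,\,b_\mu u_\mu),\qquad j=1,2,3.
\]
The system \eqref{KG} becomes
\[
\partial_tU^0_\mu=\sum_jc_\mu\partial_jU^j_\mu-b_\mu U^4_\mu+\sum_{j,k,\nu}c_\nu^{-1}G^{jk}_{\mu\nu}\partial_jU^k_\nu+F^0_\mu,
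\]
together with $\partial_tU^j_\mu=c_\mu\partial_jU^0_\mu$ and $\partial_tU^4_\mu=b_\mu U^0_\mu$. By the symmetry in \eqref{nonlin}, (H1) holds if $M$ is the identity on the components $U^0,U^4$ and is the matrix $\delta^{jk}\delta_{\mu\nu}+G^{jk}_{\mu\nu}/(c_\mu c_\nu)$ on the components $U^j_\mu$, $1\leq j\leq3$.

Both the linear and the nonlinear flows conserve $b_\mu U^j_\mu-c_\mu\partial_jU^4_\mu$, which vanishes initially. So the first order system is equivalent to \eqref{KG}. Let $\mathcal{C}(\xi)$ be defined by the vanishing of these quantities, and let $H_\sigma$ be the projection on the $\sigma$-th block. Then \eqref{proj} gives (H2), and $U$ is admissible.

Finally, $U_0$ is obtained by applying a symbol to $((1-\Delta)^{1/2}v_0,v_1)$, and $S(t)U_0=\sum_\mu e^{-it\La_\mu}\Pi_\mu U_0$. Lemma \ref{Zdata} therefore gives
\[
\eps_1\lesssim\eps_0,\qquad\|S(t)U_0\|_{W^{4,\infty}}\lesssim\eps_0\langle t\rangle^{-1-\beta}.
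\]
The theorem follows from Corollary \ref{global} with $N=N_0$, and from local uniqueness.

\subsection{Proof of Theorem \ref{Main2}}

Let $U=(\sqrt{T_e}\,n,v,E,cB)$. Then (H1) holds, with $M$ equal to $(1+n)I$ on the component $v$ and to the identity on the others. The equations give $\partial_t(n+\dv E)=0$ and $\partial_t\dv B=0$. Thus $\Theta=B-\curl v$ is divergence free, and it solves
\[
\partial_t\Theta=\curl(v\times\Theta)=-v\cdot\nabla\Theta+\Theta\cdot\nabla v-\Theta\dv v.
\]
An $L^2$ estimate shows that $\Theta=0$. So the constraints $n=-\dv E$ and $B=\curl v$ persist. Let $\mathcal{C}(\xi)$ be the subspace they define. It contains the range of $\wh L$, because the linear flow conserves $n+\dv E$ and $\Theta$.

Let $H_1$ keep $n$ and the components of $\wh v,\wh E,\wh B$ parallel to $\xi$, and let $H_2=I-H_1$. These commute with $\wh L$. Under the constraints, the linear system reads
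\begin{align*}
&\partial_t\wh v=-(1+T_e|\xi|^2)\wh E,&&\partial_t\wh E=\wh v&&\text{on the range of }H_1,\\
&\partial_t\wh v=-\wh E,&&\partial_t\wh E=(1+c^2|\xi|^2)\wh v&&\text{on the range of }H_2.
\end{align*}
So \eqref{proj} applies with $d=2$, $b_1=b_2=1$, $c_1=\sqrt{T_e}$, $c_2=c$. Since the masses are equal, \eqref{bc} holds for some $A=A(c,T_e)$. The datum $U_0$ is obtained by applying a symbol to $(1-\Delta)^{1/2}(v_0,E_0)$. We conclude as before, with $N=N_0+1$.

\section{Proof of Proposition \ref{boot}}\label{bootproof}

\subsection{Localization of the profile}

\begin{lemma}\label{loc}
For $t\in[0,T_\ast]$ and $X\geq0$,
\begin{equation}\label{exterior}
\|U(t)\|_{L^2(|x|\geq X+c_\ast t)}\lesssim\eps\langle X\rangle^{-a},\qquad\|f(t)\|_\X+\|f_\mu(t)\|_\X\lesssim\eps.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{loc}]
Let $y(t)$ be the first norm in \eqref{exterior}. We have $|Q(U,U)|\lesssim\|U\|_{W^{1,\infty}}|U|$ pointwise, so Duhamel's formula and \eqref{speed} give
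\[
y(t)\leq y(0)+C\int_0^t\|U(s)\|_{W^{1,\infty}}\,y(s)\,ds.
\]
The first bound follows from \eqref{data}, \eqref{hyp} and Gronwall's inequality.

Now let $s=\min(t,X/(4c_\ast))$. By \eqref{speed} and the first bound,
\[
\|f(s)\|_{L^2(|x|\geq X)}\leq\|U(s)\|_{L^2(|x|\geq X/2+c_\ast s)}\lesssim\eps\langle X\rangle^{-a}.
\]
Also $\|f(t)-f(s)\|_{L^2}\lesssim\eps\langle X\rangle^{-a}$ by \eqref{hyp}. This bounds $\|f(t)\|_\X$, and Lemma \ref{Xlemma} then bounds $\|f_\mu(t)\|_\X$.
\end{proof}

On bounded time intervals the conclusions of the proposition follow from $\|U\|_{H^{N_0}}\leq\eps$ and $\|\partial_tf\|_{H^2}\lesssim\eps^2$. By dyadic summation, it therefore suffices to take a large $T$ and an interval $I=[T,t]\subseteq[T,2T]\cap[0,T_\ast]$, and to prove
\begin{gather}
\int_I\|U\|_{W^{1,\infty}}\,ds\lesssim\eps T^{-0.159},\label{goal1}\\
\|f(t)-f(T)\|_{L^2}\lesssim\eps^2T^{-a},\qquad\|\wh f(t)-\wh f(T)\|_{L^1}\lesssim\eps T^{-16/15}.\label{goal2}
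\end{gather}
For the rest of this section we fix
\begin{equation}\label{lambda}
\la=T^{1/8000},\qquad\PP=\chi(D/\la).
\end{equation}
Note that $\log T\lesssim\la$, and that at all times
\begin{equation}\label{high}
\|(1-\PP)U\|_{H^6}=\|(1-\PP)f\|_{H^6}\lesssim\eps\la^{6-N_0}\leq\eps T^{-1.24}.
\end{equation}

\subsection{Proof of \eqref{goal1}}

By \eqref{L4}, \eqref{exterior} and \eqref{high}, we have $\|U\|_{W^{1,4}}\lesssim\eps\la^{5/2}T^{-3/4}$ on $I$. Hence $\|\partial_sf_\mu\|_{L^2}\lesssim\eps^2\la^5T^{-3/2}$ on $I$. Write
\[
\PP U(s)=\sum_\mu e^{-is\La_\mu}\PP f_\mu(T)+\sum_\mu e^{-is\La_\mu}\PP\big(f_\mu(s)-f_\mu(T)\big).
\]
By \eqref{L1Linf}, the first sum is $O(\eps\la^3T^{-0.16})$ in $L^1(I:L^\infty)$.

For the second sum, divide $I$ into $O(T^{1/2})$ intervals $J=[s_0,s_1]$ of length at most $T^{1/2}$. By \eqref{strichartz} and Minkowski's inequality, the norm of each summand in $L^2(J:L^\infty)$ is at most
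\[
C\la^{3/2}\Big(\|f_\mu(s_0)-f_\mu(T)\|_{L^2}+\int_J\|\partial_sf_\mu\|_{L^2}\,ds\Big)\lesssim\eps\la^{3/2}T^{-a}.
\]
So its norm in $L^1(I:L^\infty)$ is $O(\eps\la^{3/2}T^{3/4-a})$. One derivative costs a factor $\la$. Together with \eqref{high}, this bounds the left side of \eqref{goal1} by $C\eps\la^4T^{-0.16}\leq C\eps T^{-0.159}$.

\subsection{Frozen profiles}

Extend $Q$ complex bilinearly, and define
\begin{equation}\label{Qs}
Q_s^{\sigma\mu\nu}(g,h)=e^{is\La_\sigma}Q\big(e^{-is\La_\mu}\PP g,\,e^{-is\La_\nu}\PP h\big).
\end{equation}
Let $\kappa>0$ be the constant in Lemma \ref{geometry}. It depends only on $A$.

\begin{lemma}\label{frozen}
For each $\mu$ and each $R\in[T^{1/2},T]$ there is a function $h_{\mu,R}$, supported in $\{|x|\leq2R\}$, such that
\begin{gather}
\|h_{\mu,R}\|_\X\lesssim\eps,\qquad\sup_{s\in[R,T_\ast]}\|f_\mu(s)-h_{\mu,R}\|_{L^2}\lesssim\eps R^{-a},\label{h1}\\
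\sup_{|\xi|\geq\kappa}|\wh{h_{\mu,R}}(\xi)|\lesssim\eps\la^{14}R^{1-a}.\label{h2}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{frozen}]
By \eqref{high}, $\|Q(U,U)-Q(\PP U,\PP U)\|_{L^1}\lesssim\eps^2T^{-1}$. By \eqref{profile}, Lemma \ref{loc} and Lemma \ref{pointwise}, it follows that for $s\leq T$ and $|\xi|\geq\kappa/2$,
\[
|\partial_s\wh{f_\mu}(\xi,s)|\lesssim\eps^2\la^{14}\langle s\rangle^{-a}.
\]
Let $\wh e$ be the restriction of $\wh{f_\mu}(0)$ to the set where $|\xi|\geq\kappa/2$ and $|\wh{f_\mu}(\xi,0)|>\eps R^{1-a}$. By \eqref{data},
\[
\|e\|_{L^2}^2\lesssim(\eps R^{1-a})^{-198}\eps^{200}=\eps^2R^{-2a}.
\]
The function $g=f_\mu(R)-e$ thus satisfies $\|g\|_{L^2}\lesssim\eps$, and $|\wh g(\xi)|\lesssim\eps\la^{14}R^{1-a}$ for $|\xi|\geq\kappa/2$.

Put $h_{\mu,R}=\chi(x/R)g$. Then \eqref{h1} follows from \eqref{hyp}, \eqref{exterior} and the bound on $e$. Up to a constant, $\wh{h_{\mu,R}}$ is the convolution of $\wh g$ with $R^3\wh\chi(R\,\cdot)$. This kernel is $O(1)$ in $L^1(\R^3)$ and in $L^2(|\xi|\geq\kappa/2)$, which gives \eqref{h2}.
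\end{proof}

\subsection{Proof of \eqref{goal2}}

Let $R_n=2^nT^{1/2}$, and choose $n_\ast$ so that $Y=R_{n_\ast}\in[T^{14/15},2T^{14/15})$. We compare $U$ with the free wave
\[
V(s)=\sum_\mu e^{-is\La_\mu}\PP h_{\mu,Y}.
\]
By \eqref{high}, \eqref{h1} and \eqref{L1Linf},
\[
\sup_{s\in I}\|U-V\|_{H^1}\lesssim\eps\la Y^{-a}\leq\eps\la T^{-0.924},\qquad\int_I\|V\|_{L^\infty}\,ds\lesssim\eps T^{-0.159}.
\]
Since $Q(U,U)-Q(V,V)=Q(U-V,U)+Q(V,U-V)$, these bounds and \eqref{goal1} give
\[
\int_I\|Q(U,U)-Q(V,V)\|_{L^2}\,ds\lesssim\eps^2T^{-1.08}.
\]
Therefore
\begin{equation}\label{split}
f(t)-f(T)=\sum_{\sigma,\mu,\nu}\Pi_\sigma\int_IQ_s^{\sigma\mu\nu}(h_{\mu,Y},h_{\nu,Y})\,ds+\mathcal{E},\qquad\|\mathcal{E}\|_{L^2}\lesssim\eps^2T^{-1.08}.
\end{equation}
The sum has frequencies $|\xi|\leq4\la$. Using Cauchy--Schwarz on this ball and \eqref{high} outside it, we get
\[
\|\wh{\mathcal{E}}\|_{L^1}\lesssim\eps\la^{3/2}T^{-1.08}\leq\eps T^{-16/15}.
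\]
So $\mathcal{E}$ satisfies both bounds in \eqref{goal2}.

Fix $\sigma,\mu,\nu$, and write
\[
\mathcal{B}(g,h)=\int_IQ_s^{\sigma\mu\nu}(g,h)\,ds,\qquad g_n=h_{\mu,R_n},\qquad h_n=h_{\nu,R_n}.
\]
Then $\mathcal{B}(g_{n_\ast},h_{n_\ast})=\sum_{n=0}^{n_\ast}G_n$, where
\[
G_0=\mathcal{B}(g_0,h_0),\qquad G_n=\mathcal{B}(g_n-g_{n-1},h_n)+\mathcal{B}(g_{n-1},h_n-h_{n-1})\quad(n\geq1).
\]
We estimate $G_n$ by Lemma \ref{resonant}, with $R=R_n$ and $\rho=\la R_n/T$, after dividing both inputs by $C\eps$. The terms $T^{-6/5}$ in that lemma contribute $O(\eps^2T^{-6/5}\log T)$ in total. This is acceptable, and we omit them below.

For $n=0$, \eqref{h2} gives $\Gamma\lesssim\la^{14}T^{1/200}\rho^{1/2}$, with $\rho=\la T^{-1/2}$. Since $\la^{40}=T^{1/200}$, we obtain
\[
\|G_0\|_{L^2}\lesssim\eps^2\la^{34}T^{-1+1/200}\leq\eps^2T^{-a},\qquad\|\wh{G_0}\|_{L^1}\lesssim\eps^2\la^{44}T^{-3/2+1/200}.
\]
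For $n\geq1$, we use \eqref{h1} to bound the difference in $L^2$ by $C\eps R_n^{-a}$, and \eqref{h2} for the other input. This gives $\Gamma\lesssim\la^{14}R_n^{1-2a}$, so
\[
\|G_n\|_{L^2}\lesssim\eps^2\la^{34}T^{-3/2}R_n^{0.52},\qquad\|\wh{G_n}\|_{L^1}\lesssim\eps^2\la^{44}T^{-5/2}R_n^{1.52}.
\]
As $R_n<2T^{14/15}$, the sums over $n\geq1$ are $O(\eps^2T^{-1.01})$ and $O(\eps^2T^{-1.07})$ respectively. With \eqref{split}, this proves \eqref{goal2} and the proposition.

\section{Proof of Proposition \ref{decay}}\label{decayproof}

By Sobolev embedding we may assume that $t$ is large. Define $\la$ and $\PP$ by \eqref{lambda} with $T=t$, and put $\tau=t^{19/20}$. In view of \eqref{high} and Bernstein's inequality, it suffices to show that
\begin{equation}\label{goal3}
\|\PP S(t)(f(t)-f(0))\|_{L^\infty}\lesssim\eps t^{-1.011}.
\end{equation}
By \eqref{wiener}, the contribution of $f(t)-f(\tau)$ is $O(\eps\tau^{-16/15})=O(\eps t^{-1.013})$.

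For $s\leq\tau$, let $F(s)$ be the restriction of $Q(U,U)(s)$ to $\{|x|\geq2c_\ast\tau\}$. By \eqref{exterior},
\[
\|F(s)\|_{L^1}\lesssim\eps^2\tau^{-a},\qquad\|F(s)\|_{L^2}\lesssim\eps\tau^{-a}\|U(s)\|_{W^{1,\infty}}.
\]
Write
\begin{equation}\label{early}
f(\tau)-f(0)=g+\int_0^\tau S(-s)F(s)\,ds.
\end{equation}
The integral is $O(\eps\tau^{-a})$ in $L^2$, by \eqref{hyp}. The function $g=\int_0^\tau S(-s)[Q(U,U)-F]\,ds$ is supported in $\{|x|\leq3c_\ast\tau\}$, by \eqref{speed}. We can thus use \eqref{early}, Lemma \ref{loc} and Lemma \ref{Xlemma} on this ball to get $\|g\|_{L^1}\lesssim\eps\tau^{3/2-a}$.

Applying $\sum_\mu\Pi_\mu S(t)$ to \eqref{early} gives
\[
S(t)(f(\tau)-f(0))=\sum_\mu\Pi_\mu\Big[e^{-it\La_\mu}g+\int_0^\tau e^{-i(t-s)\La_\mu}F(s)\,ds\Big].
\]
Summing \eqref{dispk} over $2^k\lesssim\la$ shows that, for $s\leq\tau$, the operator $\PP\Pi_\mu e^{-i(t-s)\La_\mu}$ maps $L^1$ to $L^\infty$ with norm $O(\la^3t^{-3/2}\log t)$. So the contribution of $f(\tau)-f(0)$ to \eqref{goal3} is at most
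\[
C\eps\la^4t^{-3/2}\tau^{0.51}=C\eps t^{-1.015}.
\]
This completes the proof.

\section{Technical estimates}\label{technical}

In this section $\la\geq1$, $\PP=\chi(D/\la)$, and implicit constants are independent of $\la$.

\subsection{Linear estimates}

If $\|g\|_\X\leq1$, cutting $g$ into dyadic annuli gives
\begin{equation}\label{atoms}
g=\sum_{X=1,2,4,\ldots}g_X,\qquad\operatorname{supp}g_X\subseteq\{|x|\leq X\},\qquad\|g_X\|_{L^2}\lesssim X^{-a}.
\end{equation}

\begin{lemma}\label{Xlemma}
Let $\|g\|_\X\leq1$ and let $q$ be a symbol. For $X\geq1$ and $r>0$,
\[
\|g\|_{L^1(|x|\leq X)}\lesssim X^{3/2-a},\qquad\|g\|_{L^{4/3}}+\|\wh g\|_{L^2(|\xi|=r)}+\|q(D)g\|_\X\lesssim1,
\]
where the norm on the sphere is taken with respect to surface measure.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Xlemma}]
The first two bounds follow from \eqref{atoms} and H\"older's inequality. Integrating along rays from the sphere to infinity gives
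\[
\|\wh{g_X}\|^2_{L^2(|\xi|=r)}\leq2\|\wh{g_X}\|_{L^2}\|\nabla\wh{g_X}\|_{L^2}\lesssim X^{1-2a},
\]
and the third bound follows since $a>1/2$.

For the last bound, let $g'=g\mathbf{1}_{|x|\leq X}$. By Hardy's inequality,
\[
\||x|q(D)g'\|_{L^2}\lesssim\|\nabla\wh{g'}\|_{L^2}+\||\xi|^{-1}\wh{g'}\|_{L^2}\lesssim\||x|g'\|_{L^2}\lesssim X^{1-a}.
\]
Since $\|q(D)(g-g')\|_{L^2}\lesssim X^{-a}$, we get $\|q(D)g\|_{L^2(|x|\geq X)}\lesssim X^{-a}$.
\end{proof}

We quote the classical Klein--Gordon dispersive estimate (see, for example, \cite{GPW}):
\begin{equation}\label{disp}
\|e^{it\La_\mu}\PP g\|_{L^\infty}\lesssim\la^3\langle t\rangle^{-3/2}\|g\|_{L^1}.
\end{equation}
By scaling, it is uniform in $b_\mu,c_\mu\in[1/A,A]$.

\begin{lemma}\label{linear}
For any symbol $q$ and any $T\geq1$,
\begin{align}
\|q(D)e^{it\La_\mu}P_kg\|_{L^\infty}&\lesssim\min(2^{3k},2^{3k_+}\langle t\rangle^{-3/2})\|g\|_{L^1},\label{dispk}\\
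\|e^{it\La_\mu}\PP g\|_{L^4}&\lesssim\la^{3/2}\langle t\rangle^{-3/4}\|g\|_\X,\label{L4}\\
\|e^{it\La_\mu}\PP g\|_{L^2(\R:L^\infty)}&\lesssim\la^{3/2}\|g\|_{L^2},\label{strichartz}\\
\|e^{it\La_\mu}\PP g\|_{L^1([T,2T]:L^\infty)}&\lesssim\la^3T^{-0.16}\|g\|_\X.\label{L1Linf}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{linear}]
The operators $q(D)P_k$ are uniformly bounded on $L^1$, so \eqref{dispk} follows from \eqref{disp} and Bernstein's inequality. For \eqref{L4}, interpolate \eqref{disp} with the $L^2$ bound and use Lemma \ref{Xlemma}. The estimate \eqref{strichartz} follows from the $TT^\ast$ argument and Young's inequality, because $\langle t\rangle^{-3/2}$ is integrable.

For \eqref{L1Linf}, split $g$ at $|x|=X$. Apply \eqref{disp} to the inner part and \eqref{strichartz} to the outer part. This gives the bound
\[
C\la^3(T^{-1/2}X^{3/2-a}+T^{1/2}X^{-a})\|g\|_\X.
\]
Now choose $X=T^{2/3}$, and note that $1/2-2a/3=-0.16$.
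\end{proof}

\begin{lemma}\label{Zdata}
If $\|z\|_Z\leq1$ and $q$ is a symbol, then
\[
\|q(D)z\|_\X+\|\min(1,|\xi|)q\wh z\|_{L^{200}}+\langle t\rangle^{1+\beta}\|e^{it\La_\mu}q(D)z\|_{W^{4,\infty}}\lesssim1.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Zdata}]
Put $z_{k,j}=\varphi_j^{(k)}P_kz$ and $P'_k=P_{k-1}+P_k+P_{k+1}$, so that $z=\sum_{k,j} z_{k,j}=\sum_{k,j} P_k'z_{k,j}$. By Definition \ref{spaces}, taking $R=2^k$ there, we can write $z_{k,j}=w_k^{-1}(g+h)$ with
\begin{align*}
&\|g\|_{L^2}\lesssim2^{-(1+\beta)j},&&\|h\|_{L^2}\lesssim2^{2\beta\tk}2^{-aj},\\
&\|\wh g\|_{L^\infty}+\|\wh h\|_{L^\infty}\lesssim2^{-\tk/2},&&\sup_{\xi_0}\|\wh h\|_{L^1(B(\xi_0,2^k))}\lesssim2^{2\beta\tk}2^{-11j/8}.
\end{align*}
Multiplication by $\chi(x/2^{j+1})$ preserves these bounds and does not change $z_{k,j}$. So we may assume that $g$ and $h$ are supported in $\{|x|\leq2^{j+2}\}$.

Since $j\geq-\tk$, we have $\|z_{k,j}\|_{L^2}\lesssim w_k^{-1}2^{2\beta\tk}2^{-aj}$. Summation gives $\|z\|_\X\lesssim1$, and Lemma \ref{Xlemma} gives the first bound. By interpolation, $\|\wh{z_{k,j}}\|_{L^{200}}\lesssim w_k^{-1}2^{-\tk/2}2^{-aj/100}$. This is summable after multiplication by $2^{\tk}$, which gives the second bound.

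For the third, use \eqref{dispk} and the bound of the $L^\infty$ norm by the $L^1$ norm of the Fourier transform:
\begin{align*}
\|e^{it\La_\mu}q(D)P_k'g\|_{L^\infty}&\lesssim2^{3k_+}\min\big(2^{3\tk/2}2^{-(1+\beta)j},\,\langle t\rangle^{-3/2}2^{(1/2-\beta)j}\big),\\
\|e^{it\La_\mu}q(D)P_k'h\|_{L^\infty}&\lesssim2^{3k_+}2^{2\beta\tk}\min\big(2^{-11j/8},\,\langle t\rangle^{-3/2}2^{(1/2+\beta)j}\big).
\end{align*}
Sum over $j$, splitting the first sum at $2^j=2^{\tk}\langle t\rangle$ and the second at $2^j=\langle t\rangle^{3/4}$. Both sums are $O(2^{3k_+}2^{2\beta\tk}\langle t\rangle^{-1-\beta})$. Four derivatives cost $2^{4k_+}$, and $\sum_kw_k^{-1}2^{7k_+}2^{2\beta\tk}<\infty$.
\end{proof}

\subsection{Analysis of the phase}\label{phase}

From now on $\la$ is large in terms of $A$. Fix $\sigma,\mu,\nu$ and let
\[
\Phi(\xi,\eta)=\La_\sigma(\xi)-\La_\mu(\xi-\eta)-\La_\nu(\eta),\qquad\mathcal{D}=\{(\xi,\eta):|\xi-\eta|\leq2\la,\ |\eta|\leq2\la\}.
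\]
All derivatives of $\Phi$ of positive order are bounded. In terms of the group velocities $v_\mu=\nabla\La_\mu$,
\[
\nabla_\eta\Phi=v_\mu(\xi-\eta)-v_\nu(\eta),\qquad\nabla_\xi\Phi=v_\sigma(\xi)-v_\mu(\xi-\eta).
\]
The map $v_\mu:\R^3\to\{|v|<c_\mu\}$ has the inverse $p_\mu(v)=m_\mu(|v|)v$, where
\[
m_\mu(s)=\sgn(\mu)\,b_\mu c_\mu^{-2}(1-s^2/c_\mu^2)^{-1/2},\qquad\La_\mu(p_\mu(v))=c_\mu^2m_\mu(|v|).
\]
The set $v_\mu(\{|\zeta|\leq4\la\})$ is a ball centered at the origin. On this ball $|Dp_\mu|\lesssim\la^3$.

The last condition in \eqref{bc} says that $c_\mu<c_\nu$ implies $b_\mu/c_\mu^2\geq b_\nu/c_\nu^2$. In that case every Taylor coefficient of $|m_\mu|$ is at least the corresponding coefficient of $|m_\nu|$, and in particular
\begin{equation}\label{order}
c_\mu<c_\nu\quad\Longrightarrow\quad|m_\mu|\geq|m_\nu|.
\end{equation}
Set $m=m_\mu+m_\nu$ and $p(v)=m(|v|)v$. Whatever the signs of $\mu$ and $\nu$, it follows that the Taylor coefficients of $m$ all have the same sign. By the gap conditions in \eqref{bc}, the coefficient of $s^2$ is $\gtrsim1$ in absolute value unless $\La_\mu=-\La_\nu$. Thus
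\begin{equation}\label{mono}
\begin{gathered}
m\text{ has constant sign, and }|m|\text{ is nondecreasing;}\\
\text{either }\La_\mu=-\La_\nu\text{ and }m\equiv0,\quad\text{or}\quad|m(s)|\gtrsim s^2.
\end{gathered}
\end{equation}

Let $s_\la$ be the largest $s$ such that $|p_\mu(s\omega)|,|p_\nu(s\omega)|\leq2\la$, where $\omega$ is any unit vector. For $s\in[0,s_\la]$ the point $(p(s\omega),p_\nu(s\omega))$ lies in $\mathcal{D}$, and $\nabla_\eta\Phi=0$ there. Define
\[
\psi(s)=\Phi(p(s\omega),p_\nu(s\omega)).
\]
Given $(\xi,\eta)\in\mathcal{D}$, let $v=v(\xi,\eta)$ be the shorter of the vectors $v_\mu(\xi-\eta)$ and $v_\nu(\eta)$. Then $|v|\leq s_\la$, and the bounds on $Dp_\mu$ and $Dp_\nu$ give
\begin{equation}\label{approx}
|\xi-p(v)|+|\eta-p_\nu(v)|+|\Phi(\xi,\eta)-\psi(|v|)|\lesssim\la^3|\nabla_\eta\Phi(\xi,\eta)|.
\end{equation}

\begin{lemma}\label{geometry}
There is $\kappa=\kappa(A)>0$ such that the following statements hold.

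(i) If $(\xi,\eta)\in\mathcal{D}$ and $|\Phi|+|\nabla_\eta\Phi|\leq\kappa\la^{-3}$ at this point, then
\[
\min(|\xi|,|\eta|,|\xi-\eta|)\geq\kappa,\qquad|\nabla_\xi\Phi|\geq\kappa\la^{-3}.
\]

(ii) If $|\xi|\geq\kappa/2$ and $(\xi,\eta),(\xi,\eta')\in\mathcal{D}$, then
\[
|\eta-\eta'|\lesssim\la^6\big(|\nabla_\eta\Phi(\xi,\eta)|+|\nabla_\eta\Phi(\xi,\eta')|\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{geometry}]
(i) In this part the implicit constants do not depend on $\kappa$, which is chosen small at the end. By \eqref{approx}, $\psi(|v|)=O(\kappa)$. By \eqref{bc}, $|\psi(0)|\geq1/A$, and $|\psi'|\lesssim1$ on $[0,1/(2A)]$. Hence $|v|\gtrsim1$, and so $|\eta|,|\xi-\eta|\gtrsim1$. If $\La_\mu=-\La_\nu$ then $|\psi|\equiv b_\sigma$, which is impossible. So $|p(v)|\gtrsim1$ by \eqref{mono}, and $|\xi|\gtrsim1$ by \eqref{approx}.

Suppose that $|\nabla_\xi\Phi|<\kappa\la^{-3}$. Then $v_\sigma(\xi)$, $v_\mu(\xi-\eta)$ and $v_\nu(\eta)$ are within $2\kappa\la^{-3}$ of each other. Let $w$ be the shortest of them. Then $|w|\gtrsim1$, and $\xi$, $\xi-\eta$, $\eta$ are within $O(\kappa)$ of $p_\sigma(w)$, $p_\mu(w)$, $p_\nu(w)$. Therefore, at $s=|w|$,
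\[
m_\sigma-m_\mu-m_\nu=O(\kappa),\qquad c_\sigma^2m_\sigma-c_\mu^2m_\mu-c_\nu^2m_\nu=O(\kappa).
\]
The numbers $-m_\sigma,m_\mu,m_\nu$ have absolute values $\gtrsim1$, so they cannot all have the same sign. Relabel the three waves as $1,2,3$, with wave $3$ having the sign that occurs once. Then
\[
|m_3|-|m_1|-|m_2|=O(\kappa),\qquad(c_1^2-c_3^2)|m_1|+(c_2^2-c_3^2)|m_2|=O(\kappa).
\]
The first relation gives $|m_3|>|m_1|,|m_2|$, so $c_1,c_2\geq c_3$ by \eqref{order}. The second relation and the gap condition then force $c_1=c_2=c_3$. Now the first relation gives $b_3-b_1-b_2=O(\kappa)$, which contradicts \eqref{bc}.

(ii) Let $r$ be the sum of the two gradients in the statement, and let $v=v(\xi,\eta)$, $v'=v(\xi,\eta')$. Since $|\eta-\eta'|\leq4\la$, we may assume that $\la^3r$ is small compared with $\kappa$. Then $|p(v)|\geq\kappa/4$ by \eqref{approx}, so $|m(|v|)|\gtrsim1$. We have the identity
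\[
2(p(v)-p(v'))\cdot(v-v')=\big(m(|v|)+m(|v'|)\big)|v-v'|^2+\big(m(|v|)-m(|v'|)\big)(|v|^2-|v'|^2).
\]
By \eqref{mono}, the two terms on the right have the same sign. Hence $|v-v'|\lesssim|p(v)-p(v')|\lesssim\la^3r$. Using \eqref{approx} again, $|\eta-\eta'|\lesssim\la^3|v-v'|+\la^3r\lesssim\la^6r$.
\end{proof}

\begin{lemma}\label{sublevel}
For $\rho,\delta\in(0,\la^{-7}]$ let
\[
\Omega_{\rho,\delta}=\{(\xi,\eta)\in\mathcal{D}:|\nabla_\eta\Phi|\leq2\rho,\ |\Phi|\leq\delta\}.
\]
Then
\begin{equation}\label{sections}
\sup_\xi\int\mathbf{1}_{\Omega_{\rho,\delta}}\,d\eta\lesssim\la^8\rho\delta,\qquad\sup_\eta\int\mathbf{1}_{\Omega_{\rho,\delta}}\,d\xi\lesssim\la^9\rho^2\min(\rho,\delta).
\end{equation}
Moreover, the values of $|\eta|$ on $\Omega_{\rho,\delta}$ lie in a subset of $[0,2\la]$ of measure $O(\la^{15}\max(\rho,\delta))$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sublevel}]
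Lemma \ref{geometry} (i) applies at every point of $\Omega_{\rho,\delta}$.

Fix $\xi$. We may assume that $|\xi|\geq\kappa$. Use the coordinates $r_1=|\xi-\eta|$ and $r_2=|\eta|$. After integrating the angle about $\xi$, the measure $d\eta$ becomes $2\pi|\xi|^{-1}r_1r_2\,dr_1dr_2$. By Lemma \ref{geometry} (ii), $r_2\leq2\la$ lies in an interval of length $O(\la^6\rho)$. For fixed $r_2$, the number $\ell=|\La_\mu(\xi-\eta)|\lesssim\la$ lies in an interval of length $2\delta$, and $r_1\,dr_1=c_\mu^{-2}\ell\,d\ell$. This gives the first bound.

Fix $\eta$. The condition $|v_\mu(\xi-\eta)-v_\nu(\eta)|\leq2\rho$ confines $\xi$ to a ball of radius $O(\la^3\rho)$, which we center at a point of the section. On this ball $\nabla_\xi\Phi$ varies by $O(\la^{-4})$, so one directional derivative of $\Phi$ is $\gtrsim\la^{-3}$ throughout. The section thus has measure $O((\la^3\rho)^2\min(\la^3\rho,\la^3\delta))$.

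Finally, let $\mathcal{U}=\{s\in[0,s_\la]:|\psi(s)|<\kappa\la^{-3}\}$. At the point $(p(s\omega),p_\nu(s\omega))$ we have $\nabla_\eta\Phi=0$, and $\nabla_\xi\Phi$ is parallel to $\omega$. By \eqref{mono} and Lemma \ref{geometry} (i),
\[
|\psi'(s)|=|(sm(s))'|\,|\nabla_\xi\Phi|\geq|m(s)|\,|\nabla_\xi\Phi|\gtrsim\la^{-3},\qquad s\in\mathcal{U}.
\]
Also $0\notin\mathcal{U}$, and $|\psi'|\lesssim\la^3$ on $[0,s_\la]$. So each component of $\mathcal{U}$ that meets $\{|\psi|\leq\kappa\la^{-3}/2\}$ has length $\gtrsim\la^{-6}$, and there are $O(\la^6)$ such components.

Let $r=\max(\rho,\delta)$. On $\Omega_{\rho,\delta}$, \eqref{approx} gives $|\psi(|v|)|\lesssim\la^3r\leq\la^{-4}$. Hence $|v|$ lies in one of $O(\la^6)$ intervals of length $O(\la^6r)$. By \eqref{approx} again, $|\eta|$ lies in one of $O(\la^6)$ intervals of length $O(\la^9r)$.
\end{proof}

\subsection{Bilinear estimates}

The operator $Q_s=Q_s^{\sigma\mu\nu}$ in \eqref{Qs} has the form
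\begin{equation}\label{fourier}
\wh{Q_s(g,h)}(\xi)=\int e^{is\Phi(\xi,\eta)}\mathfrak{q}(\xi,\eta)\big[\wh g(\xi-\eta),\wh h(\eta)\big]\,d\eta.
\end{equation}
Here $\mathfrak{q}$ is smooth, takes values in bilinear maps, is supported in $\mathcal{D}$, and is $O(\la)$ together with each of its derivatives. We use only these properties of $\mathfrak{q}$. They are preserved by the substitution $\eta\to\xi-\eta$, which exchanges the two inputs.

\begin{lemma}\label{pointwise}
If $|\xi|\geq\kappa/2$ and $s\geq0$, then
\[
|\wh{Q_s(g,h)}(\xi)|\lesssim\la^{13}\langle s\rangle^{-a}\log(2+s)\|g\|_\X\|h\|_\X.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{pointwise}]
Normalize $\|g\|_\X=\|h\|_\X=1$ and decompose both functions as in \eqref{atoms}. By Cauchy--Schwarz, the pair $g_X,h_{X'}$ contributes $O(\la(XX')^{-a})$.

Let $\eta_0$ minimize $|\nabla_\eta\Phi(\xi,\cdot)|$ on the section of $\mathcal{D}$. By Lemma \ref{geometry} (ii), $|\nabla_\eta\Phi|\gtrsim\la^{-6}|\eta-\eta_0|$ on this section. Let $\mathcal{A}(\eta)$ be the amplitude in \eqref{fourier} for the pair $g_X,h_{X'}$. It is smooth. Integrate by parts once, outside a small ball around $\eta_0$. The boundary term tends to zero with the radius, and we obtain the bound
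\[
\frac{C}{s}\int\Big(\frac{\la^6|\nabla\mathcal{A}|}{|\eta-\eta_0|}+\frac{\la^{12}|\mathcal{A}|}{|\eta-\eta_0|^2}\Big)\,d\eta\lesssim\frac{\la^{13}}{s}\|\wh{g_X}\|_{H^1}\|\wh{h_{X'}}\|_{H^1}\lesssim\frac{\la^{13}}{s}(XX')^{1-a}.
\]
The first inequality uses Cauchy--Schwarz and Hardy's inequality centered at $\eta_0$. To conclude, observe that
\[
\sum_{X,X'}(XX')^{-a}\min(1,XX'/s)\lesssim\langle s\rangle^{-a}\log(2+s).\qedhere
\]
\end{proof}

\begin{lemma}\label{resonant}
Let $T$ be large, let $\la=T^{1/8000}$, and let $I\subseteq[T,2T]$ be an interval. Let $T^{1/2}\leq R\leq2T^{14/15}$ and $\rho=\la R/T$. Suppose that $g,h$ are supported in $\{|x|\leq2R\}$ and that $\|g\|_\X,\|h\|_\X\leq1$. Put
\[
\Gamma=\sup_{|\xi|\geq\kappa}|\wh g(\xi)|\cdot\min(\|h\|_{L^2},\rho^{1/2}).
\]
If $G$ is either $\int_IQ_s(g,h)\,ds$ or $\int_IQ_s(h,g)\,ds$, then
\[
\|G\|_{L^2}\lesssim\la^{18}\rho^{3/2}\Gamma+T^{-6/5},\qquad\|\wh G\|_{L^1}\lesssim\la^{27}\rho^{5/2}\Gamma+T^{-6/5}.
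\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{resonant}]
By symmetry we consider only $Q_s(g,h)$. All output frequencies satisfy $|\xi|\leq4\la$.

\emph{Step 1: smoothing the time cutoff.} Let $\phi$ be the convolution of $\mathbf{1}_I$ with a smooth probability density at scale $T^{1/4}$, supported in $[-T^{1/4},T^{1/4}]$. Then $\phi$ is supported in $[T/2,3T]$, and $\|\phi-\mathbf{1}_I\|_{L^1}\lesssim T^{1/4}$. On this time interval \eqref{L4} gives $\|Q_s(g,h)\|_{L^2}\lesssim\la^4T^{-3/2}$. So replacing $\mathbf{1}_I$ by $\phi$ changes both norms by $O(\la^6T^{-5/4})=O(T^{-6/5})$. For every $K$,
\begin{equation}\label{time}
\Big|\int e^{is\Phi}\phi(s)\,ds\Big|\lesssim_K\min(T,|\Phi|^{-1})\langle T^{1/4}\Phi\rangle^{-K}.
\end{equation}

\emph{Step 2: localization near the resonant set.} Insert the cutoff $\chi(\nabla_\eta\Phi/\rho)$ in \eqref{fourier}. On the support of the complementary cutoff we have $|\nabla_\eta\Phi|\geq\rho$, and we integrate by parts in $\eta$. A derivative of $\wh g$ or $\wh h$ costs $O(R)$. A derivative of the cutoff or of $\nabla_\eta\Phi/|\nabla_\eta\Phi|^2$ costs $O(\rho^{-1})$, and $\rho^{-1}\leq R$. Each integration by parts therefore gains $R/(T\rho)=\la^{-1}$. After sufficiently many steps, the complementary part contributes $O(T^{-10})$ at each $\xi$.

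In the remaining part, integrate in $s$ first. By \eqref{time}, the region $|\Phi|\geq T^{-1/5}$ also contributes $O(T^{-10})$. Decompose the rest dyadically in $|\Phi|$. We have $\rho,2T^{-1/5}\leq\la^{-7}$, and $|\xi-\eta|\geq\kappa$ on the resulting sets, by Lemma \ref{geometry} (i). Up to acceptable errors, $|\wh G(\xi)|$ is thus bounded by
\begin{equation}\label{majorant}
C\la\sup_{|\zeta|\geq\kappa}|\wh g(\zeta)|\sum_\delta\mathcal{G}_\delta(\xi),\qquad\mathcal{G}_\delta(\xi)=\delta^{-1}\int\mathbf{1}_{\Omega_{\rho,\delta}}(\xi,\eta)|\wh h(\eta)|\,d\eta.
\end{equation}
The sum is over the $O(\log T)=O(\la)$ values $\delta=2^n/T\leq2T^{-1/5}$, $n\geq0$.

\emph{Step 3: Schur's test.} Let $r=\max(\rho,\delta)$ and $\Gamma'=\min(\|h\|_{L^2},\rho^{1/2})$. By Lemma \ref{sublevel}, the variable $\eta$ in $\mathcal{G}_\delta$ lies in a union $\Sigma$ of spheres centered at the origin, whose radii form a set of measure $O(\la^{15}r)$. In particular $|\Sigma|\lesssim\la^{17}r$. The trace bound in Lemma \ref{Xlemma} gives
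\[
\|\wh h\|_{L^2(\Sigma)}\lesssim\min\big(\|h\|_{L^2},(\la^{15}r)^{1/2}\big)\leq\la^{15/2}(r/\rho)^{1/2}\Gamma'.
\]
We now use \eqref{sections} and the identity $r\min(\rho,\delta)=\rho\delta$. Schur's test gives
\[
\|\mathcal{G}_\delta\|_{L^2}\lesssim\delta^{-1}(\la^8\rho\delta)^{1/2}\big(\la^9\rho^2\min(\rho,\delta)\big)^{1/2}\|\wh h\|_{L^2(\Sigma)}\lesssim\la^{16}\rho^{3/2}\Gamma',
\]
and Fubini's theorem with Cauchy--Schwarz gives
\[
\|\mathcal{G}_\delta\|_{L^1}\lesssim\delta^{-1}\la^9\rho^2\min(\rho,\delta)\,|\Sigma|^{1/2}\|\wh h\|_{L^2(\Sigma)}\lesssim\la^{25}\rho^{5/2}\Gamma'.
\]
Inserting these bounds in \eqref{majorant} proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, J. Analyse Math. 30 (1976), 1--38.

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \'Equations d'ondes quasilin\'eaires et estimations de Strichartz, Amer. J. Math. 121 (1999), 1337--1377.

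\bibitem{BG} F. Bernicot and P. Germain, Bilinear dispersive estimates via space-time resonances, part II: dimensions 2 and 3, arXiv:1310.3659.

\bibitem{De} Y. Deng, Multispeed Klein--Gordon systems in dimension three, arXiv:1602.01820.

\bibitem{Ge} P. Germain, Global existence for coupled Klein--Gordon equations with different speeds, Ann. Inst. Fourier 61 (2011), 2463--2506.

\bibitem{GM} P. Germain and N. Masmoudi, Global existence for the Euler--Maxwell system, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 469--503.

\bibitem{GMS} P. Germain, N. Masmoudi and J. Shatah, Global solutions for 3D quadratic Schr\"odinger equations, Int. Math. Res. Not. (2009), 414--432.

\bibitem{GIP} Y. Guo, A. D. Ionescu and B. Pausader, Global solutions of the Euler--Maxwell two-fluid system in 3D, Ann. of Math. 183 (2016), 377--498.

\bibitem{GPW} Z. Guo, L. Peng and B. Wang, Decay estimates for a class of wave equations, J. Funct. Anal. 254 (2008), 1642--1660.

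\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai, Scattering theory for the Gross--Pitaevskii equation in three dimensions, Commun. Contemp. Math. 11 (2009), 657--707.

\bibitem{HY} F. Hou and H. Yin, Long time solutions of quasilinear Klein--Gordon equations with small weakly decaying initial data, arXiv:2302.10384.

\bibitem{IP} A. D. Ionescu and B. Pausader, Global solutions of quasilinear systems of Klein--Gordon equations in 3D, J. Eur. Math. Soc. 16 (2014), 2355--2431; arXiv:1208.2661.

\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Rational Mech. Anal. 58 (1975), 181--205.

\bibitem{Kl} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein--Gordon equations in four space-time dimensions, Comm. Pure Appl. Math. 38 (1985), 631--641.

\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, Comm. Pure Appl. Math. 38 (1985), 685--696.

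\bibitem{You} C. You, Large time behavior of the Klein--Gordon--Schr\"odinger system, arXiv:2506.09863.

\end{thebibliography}

\end{document}
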